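# Existence of multi-kink braneworld configurations in $f(R,T)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which thick branes obtained with the first-order formalism in the scalar-tensor representation of $f(R,T)$ gravity come from an actual function $f$. If the auxiliary field $\psi=f_T$ is not identically zero, this happens exactly when the configuration is reflection symmetric and $\chi'^2e^{5A}$ decreases away from its center, where $\chi$ is the source field and $A$ the warp function. The field $\psi$ then has a single extremum, so the known two-kink solutions with a split auxiliary field solve no $f(R,T)$ theory. We then show that the splitting does occur outside that formalism. Every generic smooth $f$ that reduces to general relativity at weak curvature admits, for each $N$ and a suitable source potential, an exact $N$-kink brane on which both auxiliary fields have exactly $2N-1$ critical points. These branes are stable against tensor perturbations and localize the graviton.

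## I. Introduction

Extensions of general relativity are often explored in braneworld models, where a scalar kink warps an infinite fifth dimension and traps a massless graviton [1,2]. One such extension is $f(R,T)$ gravity [3], whose Lagrangian depends on the Ricci scalar $R$ and on the trace $T$ of the stress-energy tensor. Its brane equations are of fourth order, and exact solutions have been found for special separable functions $f$ [4,5].

General functions are usually treated in the scalar-tensor representation [6,7], which replaces $f$ by two auxiliary fields $\varphi,\psi$ and a potential $U$. One chooses the source field and integrates these three quantities along the extra dimension [7–9]. Bazeia, Lobão and Rosa [9] applied this method to two models with two-kink solutions. They found that $\psi$ splits into two peaks, while $\varphi$ shows no such structure.

The method never exhibits the function $f$, and its existence is not automatic. Legendre transformations in nonlinear gravity can have several branches [10], and a related compatibility problem has recently been studied for matter with two phases [11]. To our knowledge, the question has not been settled for branes.

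Here we give a necessary and sufficient condition for a first-order brane to come from a function $f$. It excludes all the two-kink solutions displayed in Ref. [9]. We then prove a stronger form of the effect proposed there. It holds for any number of kinks, in a theory fixed in advance, and it involves both auxiliary fields.

Sec. II presents the field equations, the criterion and the existence proof. Sec. III deals with tensor perturbations. In Sec. IV we revisit the two models of Ref. [9] and construct the $N$-kink branes. Sec. V contains our conclusions.

## II. Theory and framework

We use the conventions of Ref. [9],

$$
S=\int d^5x\sqrt{|g|}\left[\tfrac14f(R,T)-\tfrac12\nabla_a\chi\nabla^a\chi+V(\chi)\right],\qquad ds^2=e^{2A}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2 .
$$

The auxiliary quantities are

$$
\varphi=f_R,\qquad \psi=f_T,\qquad U=\varphi R+\psi T-f. \tag{1}
$$

For fields that depend only on $y$,

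$$
R=8A''+20A'^2,\qquad T=\tfrac32\chi'^2+5V. \tag{2}
$$

With $Z=1+3\psi/4$, the field equations [4,9] are $E_1=E_2=E_3=0$, where

$$
\begin{aligned}
E_1&=3\varphi A''+\varphi''-\varphi'A'+2Z\chi'^2,\\
E_2&=12\varphi A'^2+8\varphi'A'-U-2Z\chi'^2+(4+5\psi)V,\\
E_3&=(Z\chi')'+4A'Z\chi'-\left(1+\tfrac54\psi\right)V_\chi .
\end{aligned} \tag{3}
$$

Direct differentiation gives the identity

$$
E_2'-8A'E_1+4\chi'E_3=R\varphi'+T\psi'-U'. \tag{4}
$$

We call a solution of Eqs. (3) *realizable* if Eq. (1) holds along it for some $C^1$ function $f$ defined near the curve $y\mapsto(R,T)$. Only realizable solutions belong to $f(R,T)$ gravity.

### A. First-order branes

The first-order formalism used in Refs. [8,9] sets

$$
\chi'=W_\chi,\qquad A'=-\tfrac23W,\qquad V=\tfrac12W_\chi^2-\tfrac43W^2. \tag{5}
$$

We take $\chi(y)$ smooth, with $\chi'\ge0$ and with any zeros of $\chi'$ of finite order. We assume $\chi'\to0$ and $A'\to\mp k_\pm$ as $y\to\pm\infty$, with $0<k_\pm<\infty$. Since $A''=-\frac23\chi'^2$, the function $A'$ has exactly one zero, which we place at $y=0$. We take $\varphi\in C^2$ and $\psi\in C^1$.

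Equations (2) and (5) give

$$
R=20A'^2-\tfrac{16}{3}\chi'^2,\qquad T=-\tfrac34R. \tag{6}
$$

Every first-order brane therefore lies on the same straight line of the $(R,T)$ plane. If it is realizable, $\varphi$ and $\psi$ are functions of $R$ alone. In particular,

$$
\psi=h(R),\qquad h(R)\equiv f_T(R,-3R/4).
$$

Let us define

$$
\rho=\chi'^2e^{5A},\qquad \Gamma=\frac{\rho'}{2\rho}=W_{\chi\chi}-\tfrac53W .
$$

Then

$$
R'=-\tfrac{16}{3}e^{-5A}\rho'=-\tfrac{32}{3}\chi'^2\,\Gamma. \tag{7}
$$

The current $j=e^{4A}\chi'$ obeys $j'=e^{4A}V_\chi$, so $E_3=0$ reduces to $3j\psi'=2\psi j'$. On every interval where $\chi'>0$ we obtain

$$
\psi=Cj^{2/3}=C\rho^{1/3}e^{A}, \tag{8}
$$

with $C$ constant. Special cases of this formula appear in Refs. [8,9]. For $C\ne0$, Eqs. (7) and (8) imply

$$
\frac{\psi'}{\psi}=A'-\frac{R'}{16\chi'^2},\qquad \left(\chi'^2\psi^5\right)'=-\tfrac12\psi^5R'. \tag{9}
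$$

Finally, $E_1=0$ becomes

$$
\left(e^{-A}\varphi'\right)'=2e^{-A}\chi'^2(\varphi-Z). \tag{10}
$$

*Monotonicity.* Suppose that the brane is realizable and $\psi\not\equiv0$. Let $J$ be a maximal interval with $\chi'>0$ on which $C\neq0$. By the first of Eqs. (9), $R'$ and $\psi'$ cannot both vanish at a point of $J$ other than $y=0$. If $R'\ne0$, then $R$ is locally injective. If $\psi'\neq0$, then $\psi=h(R)$ is locally injective, and hence so is $R$.

Thus $R$ is strictly monotonic on each of $J\cap\{y>0\}$ and $J\cap\{y<0\}$, and by Eq. (7) so is $\rho$. Since $\rho$ is positive in $J$ and tends to zero at both ends, $J$ contains the origin and $\rho$ peaks there. This applies to every such interval, so $\psi=0$ outside $J$.

At a finite endpoint of $J$, $\rho$ would have a zero of finite order, and $R$ would have a strict local maximum. The same value of $R$ would then occur just inside $J$, where $\psi\ne0$, and just outside, where $\psi=0$. This is impossible, so $J=\mathbb R$.

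*Symmetry.* On the two half-lines, $R$ grows with $|y|$ from $R_0=-\frac{16}{3}\chi'(0)^2<0$ to $20k_\pm^2>0$. The function $h$ is continuous and nonzero on $[R_0,20k_\pm^2)$, and tends to zero at the upper end. The two upper ends must therefore coincide. We call their common value $R_\infty$. Integrating the second of Eqs. (9) from $y$ to $\pm\infty$ gives, on both half-lines,

$$
\chi'^2=Y(R)\equiv\frac{1}{2h(R)^5}\int_R^{R_\infty}h(s)^5ds,\qquad 20A'^2=R+\tfrac{16}{3}Y(R). \tag{11}
$$

Both $R$ and $|A'|$ increase strictly with $|y|$. Hence $A''=-\frac23Y(R)$ is the same continuous negative function of $|A'|$ on the two sides. Separation of variables gives $|y|$ as a function of $|A'|$, so $A$ is even. It follows that $R$ and $\varphi$ are even.

*Uniqueness.* The same formulas recover the brane from $f$. The range of $R$ contains zero, so $h(0)\neq0$. The value $R_\infty$ is the first positive number at which $h$ tends to zero. The value $R_0$ is the largest zero of $R+\frac{16}{3}Y(R)$ below $R_\infty$. Equations (11) then fix $A'(y)$ and $\chi'(y)$.

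*Construction of $f$.* Conversely, let $A$ and $\varphi$ be even and let $\rho$ decrease strictly for $y>0$. Then $\chi'>0$ everywhere, $\psi$ and $U$ are even, and $R$ increases strictly for $y\geq0$. Define continuous functions by $\Phi(R(y))=\varphi(y)$ and $h(R(y))=\psi(y)$, and extend them as constants below $R_0$. The function

$$
f=f_0+\int_{R_0}^R\Phi(s)\,ds+\int_{-3R_0/4}^Th(-4s/3)\,ds \tag{12}
$$

has the required gradient. By Eq. (4), $(\varphi R+\psi T-U)'=\varphi R'+\psi T'$, so a choice of $f_0$ gives the last of Eqs. (1).

If $\Gamma<0$ for $y>0$ and $\Gamma'(0)<0$, one can also choose $f$ smooth and nondegenerate. Smooth even functions are smooth functions of $y^2$ [12], and hence of $R$. Writing $F(R)=\varphi R+\psi T-U$, we may take $f=F(R)+h(R)(T+3R/4)$. Its Hessian determinant is $-h_R^2$, which is nonzero by Eq. (9) because $A'/R'<0$.

*Shape of the auxiliary fields.* For a realizable brane, Eq. (8) shows that $|\psi|'<0$ for $y>0$. Let $\sigma$ be the sign of $\psi$, and put $w=\sigma e^{-A}\varphi'$ and $d=\sigma(\varphi-Z)$. Equation (10) gives

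$$
w'=2e^{-A}\chi'^2d,\qquad d'=e^Aw-\tfrac34|\psi|',\qquad w(0)=0 .
$$

The coefficients and the forcing term are positive for $y>0$. Once $w$ and $d$ are both nonnegative, they are therefore positive at all larger $y$. If $d(0)\ge0$, then $w$ has no positive zero. If $d(0)<0$, then $w$ starts negative. At its first zero, if there is one, we have $d\ge0$, so no further zero occurs.

We have proved the following.

**Result 1.** *Consider a first-order brane with $\psi\not\equiv0$.*

*(a) It is realizable if and only if $A$ and $\varphi$ are even and $\chi'^2e^{5A}$ is strictly decreasing for $y>0$.*

*(b) In that case $|\psi|$ is strictly decreasing for $y>0$, and $\varphi$ has at most one critical point with $y>0$.*

*(c) A given $f$ supports at most one such brane, up to constant shifts of $y$, $A$ and $\chi$. It supports none if $f_T(0,0)=0$.*

Part (a) also excludes asymmetric first-order branes with $\psi\not\equiv0$, a possibility considered in Ref. [8].

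When $A$ is even, the same criterion covers the case $\psi\equiv0$, $\varphi\not\equiv1$. Indeed, a realizable $\varphi$ is even, and Eq. (10) then makes it strictly monotonic for $y>0$. Since $\varphi$ is a function of $R$, the latter is injective there, so $\rho$ decreases. The converse again follows from Eq. (12). The remaining case, $\varphi\equiv1$ and $\psi\equiv0$, is the solution of general relativity itself.

The criterion limits how pronounced a multi-kink can be. Set $\chi(0)=0$. The inequality $W_{\chi\chi}\le\frac53W$ for $\chi>0$, with $W(0)=0$, gives by comparison

$$
\chi'(y)\le\chi'(0)\cosh\!\left(\sqrt{5/3}\,\chi(y)\right). \tag{13}
$$

For a field running from $-1$ to $1$, the slope never reaches twice its central value.

### B. Branes in a prescribed theory

We now fix the theory and drop Eq. (5). Let $f$ be smooth near the origin, with $f=R+O(R^2+T^2)$, and suppose that

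$$
\alpha=f_{RR}-\tfrac34f_{RT}\neq0,\qquad \beta=f_{RT}-\tfrac34f_{TT}\ne0 \tag{14}
$$

at the origin. If also $f_{RR}f_{TT}\ne f_{RT}^2$ there, the scalar-tensor representation is valid around all the solutions found below.

We start from a brane of general relativity. Let $t=\tanh x$ and $D=d/dx=(1-t^2)\partial_t$. Take any odd function $\chi_0(t)$, smooth on $[-1,1]$, with $q=\partial_t\chi_0>0$ on that closed interval. Define

$$
H_0=\tfrac23\int_0^t(1-s^2)q(s)^2ds,\qquad r_0=-8DH_0+20H_0^2 .
$$

For this seed, $r_0$ is the curvature and $\Gamma$ becomes

$$
\Gamma_0=q^{-1}\partial_t\left[(1-t^2)q\right]-\tfrac52H_0,\qquad \partial_tr_0=-\tfrac{32}{3}(1-t^2)q^2\Gamma_0 . \tag{15}
$$

Note that $\Gamma_0(\pm1)\neq0$.

A direct expansion about the seed is a singular perturbation problem, because the corrections contain the highest derivatives. We avoid this by prescribing $\varphi$ up to a constant. Put $x=\epsilon y$ and $\lambda=\epsilon^2$, and write

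$$
A'=-\epsilon H,\quad R=\lambda r,\quad T=\lambda\tau,\quad \chi'^2=\lambda X,\quad \varphi=1+\lambda u,
$$

where

$$
r=-8DH+20H^2,\qquad u=\alpha(r_0+c).
$$

The unknowns are the functions $H$ and $\tau$ and the constant $c$. With $\psi=f_T(\lambda r,\lambda\tau)$, the equation $E_1=0$ gives

$$
X=\frac{3\varphi DH-\lambda(D^2u+HDu)}{2Z}. \tag{16}
$$

We eliminate $U$ and $V$ by Eqs. (1) and (2). The conditions $\varphi=f_R$ and $E_2=0$ then read $\mathcal G_1=\mathcal G_2=0$, where

$$
\begin{aligned}
\mathcal G_1&=\lambda^{-1}\left[f_R(\lambda r,\lambda\tau)-1\right]-u,\\
\mathcal G_2&=12\varphi H^2-8\lambda HDu-\varphi r+\lambda^{-1}f(\lambda r,\lambda\tau)+\tfrac45\tau-\left(\tfrac{16}{5}+3\psi\right)X .
\end{aligned} \tag{17}
$$

The unknown functions now enter only through $H$, $DH$ and $\tau$.

Fix an integer $m\ge4$. Let $\mathbb E$ be the Banach algebra of even functions $g\in C^m[-1,1]$ with $\partial_tg(\pm1)=0$. Let $\mathbb O$ be the Banach space of odd functions $H\in C^m[-1,1]$ with $\partial_tH(\pm1)=0$ and $DH\in C^m$, normed by $\|H\|_{C^m}+\|DH\|_{C^m}$.

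The functions $DH$, $D^2u$ and $HDu$ belong to $\mathbb E$ and vanish at $t=\pm1$. The quotients by $\lambda$ in Eq. (17) extend smoothly to $\lambda=0$, and composition with a smooth function is a smooth operation on $\mathbb E$. Hence $(\mathcal G_1,\mathcal G_2)$ is a smooth map of $(H,c,\tau,\lambda)\in\mathbb O\times\mathbb R\times\mathbb E\times\mathbb R$ into $\mathbb E\times\mathbb E$, for bounded $(H,c,\tau)$ and small $\lambda$. At $\lambda=0$,

$$
\mathcal G_1=\alpha(r-r_0-c)+f_{RT}(0,0)\left(\tau+\tfrac34r\right),\qquad \mathcal G_2=\tfrac45\left(\tau+\tfrac34r\right).
$$

These vanish for $H=H_0$, $c=0$ and $\tau=-3r_0/4$. Since $\alpha\ne0$, the derivative with respect to $(H,c,\tau)$ is invertible provided that

$$
L(v,c)=-8Dv+40H_0v-c
$$

is a bijection from $\mathbb O\times\mathbb R$ to $\mathbb E$.

To check this, let $\omega=\exp(-5\int_0^xH_0\,dx)$. The equation $L(v,c)=g$ is $8D(\omega v)=-\omega(g+c)$, and its only bounded solution is

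$$
c=-\frac{\int_{\mathbb R}\omega g\,dx}{\int_{\mathbb R}\omega\,dx},\qquad v=\frac{1}{8\omega}\int_x^\infty\omega\,(g+c)\,dx .
$$

This $v$ is odd. Because $H_0(t)-tH_0(1)$ vanishes at $t=\pm1$, we can write $\omega=(1-t^2)^\nu\tilde\omega(t)$, with $\nu=\frac52H_0(1)>0$ and $\tilde\omega$ smooth and positive. The substitution $s=1-(1-t)\zeta$ gives

$$
v(t)=\frac{1}{8(1+t)^\nu\tilde\omega(t)}\int_0^1\zeta^{\nu-1}(1+s)^{\nu-1}\tilde\omega(s)\left[g(s)+c\right]d\zeta .
$$

Thus $v$ is $C^m$ on $(-1,1]$, and by oddness on $[-1,1]$. The equation itself shows that $Dv\in C^m$. Its $t$ derivative at $t=1$ gives $[2+5H_0(1)]\,\partial_tv(1)=0$. Hence $v\in\mathbb O$, and $L$ is a bijection.

The implicit function theorem now provides a solution of Eqs. (17) for all small $\lambda$, differing from the seed by $O(\lambda)$.

It remains to recover the source. By Eq. (16), $X$ vanishes together with its derivative at $t=\pm1$. Taylor's formula gives $X=(1-t^2)^2\tilde X$, with $\tilde X=q^2+O(\lambda)>0$ in $C^{m-2}$. Therefore

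$$
\chi=\int_0^t\sqrt{\tilde X}\,dt,\qquad V=\tfrac{\lambda}{5}\left(\tau-\tfrac32X\right) \tag{18}
$$

define a monotonic kink and a single-valued potential $V(\chi)$ of class $C^{m-1}$. At the two asymptotic values of $\chi$ we have $V_\chi=0$ and $V<0$, and $V$ may be extended freely beyond them. Equation (1) holds by construction, so the right side of Eq. (4) vanishes. Since $\chi'>0$, this gives $E_3=0$.

Finally, $\psi/\lambda\to\beta r_0$ in $\mathbb E$. By Eq. (15),

$$
\frac{\partial_t\psi}{\lambda(1-t^2)}\;\longrightarrow\;-\tfrac{32}{3}\beta q^2\Gamma_0\qquad\text{in }C^{m-2}[-1,1].
$$

This convergence holds up to the endpoints, where the limit is nonzero. Simple zeros therefore persist, and no others appear, even at large $|y|$. We arrive at the second result.

**Result 2.** *Let $f=R+O(R^2+T^2)$ be smooth and satisfy Eq. (14). For every seed $\chi_0$, every $m\geq4$ and all sufficiently small $\epsilon>0$, there is a $C^{m-1}$ potential $V$ for which the theory has an exact, reflection-symmetric, asymptotically anti-de Sitter brane. With $t=\tanh(\epsilon y)$, it satisfies*

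$$
\begin{aligned}
\chi'&=\epsilon(1-t^2)\left[q+O(\epsilon^2)\right],& A'&=-\epsilon\left[H_0+O(\epsilon^2)\right],\\
\varphi&=1+\epsilon^2\alpha(r_0+c),& \psi&=\epsilon^2\left[\beta r_0+O(\epsilon^2)\right].
\end{aligned} \tag{19}
$$

*Here $c=O(\epsilon^2)$ is a constant, and the errors are bounded in $C^{m-2}[-1,1]$. If $\Gamma_0$ has exactly $n$ zeros, all simple, then $\varphi$ and $\psi$ each have exactly $n$ critical points, all nondegenerate.*

The same function governs both results. A change of sign of $\Gamma$ at $y>0$ forbids the first-order solution, and it produces internal structure in the solution of Result 2.

## III. Linear stability

A transverse and traceless perturbation $h_{\mu\nu}$ leaves $R$ and $T$ unchanged at first order. Its equation therefore requires no separability of $f$ or $U$. This is a special case of the analysis of $f(R,\phi,X)$ branes in Ref. [13]. The equation is

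$$
\left(\partial_y^2+4A'\partial_y+\frac{\varphi'}{\varphi}\partial_y\right)h_{\mu\nu}=e^{-2A}\Box^{(4)}h_{\mu\nu}.
$$

Assume $\varphi>0$, and put $dz=e^{-A}dy$ and $\Xi=\sqrt\varphi\,e^{3A/2}$. The squared masses are given by the spectrum of

$$
-\partial_z^2+\mathcal U=Q^\dagger Q,\qquad Q=\partial_z-\frac{\Xi_z}{\Xi},\qquad \mathcal U=\frac{\Xi_{zz}}{\Xi},
$$

so there are no tachyonic tensor modes. The zero mode $\Xi$ has squared norm $\int\varphi e^{2A}dy$.

For the branes of Result 2, $\varphi$ and $Z$ are uniformly close to one and $e^{2A}$ decays exponentially. They are thus stable in the tensor sector and localize the graviton. Their stability potential is

$$
\mathcal U=\epsilon^2e^{2A}\left[\tfrac{3}{16}r_0+O(\epsilon^2)\right]. \tag{20}
$$

The shape of the zero mode is constrained on any brane with $\varphi>0$. From $E_1=0$,

$$
\left(\varphi^{-1/3}\frac{\Xi'}{\Xi}\right)'=-\varphi^{-1/3}\left(\frac{Z\chi'^2}{\varphi}+\frac{2\varphi'^2}{3\varphi^2}\right). \tag{21}
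$$

This is the monotonicity behind the holographic $c$-theorem [14], applied to the Einstein-frame metric. A zero mode with two peaks requires $\psi<-4/3$ somewhere, which reverses the sign of the effective kinetic coefficient $Z$ of the source. This agrees with the numerical threshold $\psi(0)\approx-1.3$ reported in Ref. [7].

## IV. Specific models

### A. $p$-model

The $p$-model [15] has $\chi=\tanh^p y$, with $p$ a positive odd integer. For $p=1$ we have $\Gamma=-2\chi-\frac53W<0$ for $y>0$, so the single kink with even $\varphi$ is realizable.

For $p\ge3$ we have $\rho(0)=0$, so $\rho$ cannot decrease for $y>0$. No choice of integration constants makes these two-kink branes realizable, apart from $\varphi\equiv1$, $\psi\equiv0$.

### B. Deformed model

The second model of Ref. [9], taken from Ref. [16], has

$$
\chi=\frac{a\sinh y}{\sqrt{1+a^2\sinh^2y}},\qquad W_\chi=(1-\chi^2)\sqrt{a^2+(1-a^2)\chi^2},
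$$

with $0<a<1$ and $W(0)=0$. Then

$$
\frac{W_{\chi\chi}}{\chi}=\frac{1-3a^2-3(1-a^2)\chi^2}{\sqrt{a^2+(1-a^2)\chi^2}} .
$$

The slope $\chi'$ has two maxima exactly when $a^2<1/3$. For $a^2\ge1/3$, both terms of $\Gamma$ are negative for $\chi>0$.

For $a^2<1/3$, consider the interval $0<\chi<\chi_1$ on which $W_{\chi\chi}>0$. There $W_{\chi\chi}/\chi$ has a negative derivative, and $W/\chi$ increases by convexity. Hence $\Gamma/\chi$ has a negative derivative on this interval, and it is negative for $\chi\ge\chi_1$. Its initial value is

$$
\lim_{\chi\to0}\frac{\Gamma}{\chi}=\frac{3-14a^2}{3a}.
$$

The first-order brane with even $\varphi$ and $(\varphi,\psi)\not\equiv(1,0)$ is therefore realizable if and only if

$$
a^2\ge\frac{3}{14}. \tag{22}
$$

Mild two-kink profiles survive for $3/14\le a^2<1/3$. The splitting of $\psi$ found in Ref. [9] occurs for $a^2<3/17$, entirely within the excluded range. The displayed two-kink cases $a=0.2$ and $a=0.4$ are both excluded.

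Such configurations may still solve the scalar-tensor equations for some $U(\varphi,\psi)$. However, at the turning point of $R$ we have $R'=T'=0$, while $\psi'=A'\psi\neq0$. Differentiating $U_\varphi=R$ and $U_\psi=T$ shows that the Hessian of $U$ is singular there. This is where the equivalence with $f(R,T)$ gravity fails.

On the other hand, $\chi_0=at/\sqrt{1-(1-a^2)t^2}$ is an admissible seed for Result 2. For $a^2<3/14$, the argument above shows that $\Gamma_0$ has exactly three zeros, all simple. Every theory covered by Result 2 then has a two-kink brane on which both $\varphi$ and $\psi$ are split.

### C. $N$-kink model

Write $t=\cos\theta$ and choose

$$
q=\kappa\left(\frac{\sin^2N\theta}{\sin^2\theta}+\delta\right),\qquad \kappa>0,\quad 0<\delta<1. \tag{23}
$$

This is an even polynomial in $t$, positive on $[-1,1]$. The slope of the seed is $D\chi_0=\kappa P$, where

$$
P=\sin^2N\theta+\delta\sin^2\theta
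$$

is a polynomial of degree $2N$ in $t$.

We have $P\ge1$ at the $N$ points $\theta=(i-\frac12)\pi/N$, and $P\le\delta$ at the $N+1$ points $\theta=i\pi/N$. Thus $P$ has at least $N$ interior maxima, with values at least $1$, and $N-1$ interior minima, with values at most $\delta$. These exhaust the $2N-1$ roots of $\partial_tP$, which are therefore simple.

By Eq. (15),

$$
\Gamma_0=\frac{\kappa}{q}\,\partial_tP-\tfrac52H_0 .
$$

The first term is independent of $\kappa$, while the second is $O(\kappa^2)$ in $C^1[-1,1]$. For small $\kappa$, the function $\Gamma_0$ has exactly $2N-1$ zeros, all simple and close to those of $\partial_tP$.

We fix such a $\kappa$ and then take $\epsilon$ small. In Result 2, $\chi'/\epsilon\to\kappa P$ in $C^2[-1,1]$, so $\chi'$ has exactly $N$ maxima. Moreover, Eq. (20) gives $\mathcal U/(\epsilon\kappa)^2\to-P^2$ on compact intervals of $x$, as $\epsilon\to0$ and then $\kappa\to0$. This proves the following.

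**Result 3.** *Let $f$ be as in Result 2. For every $N\ge1$ there is a source potential for which the theory has an exact $N$-kink brane with these properties:*

*(a) The slope $\chi'$ has exactly $N$ maxima. Its values at the minima between them can be made an arbitrarily small fraction of the peak values.*

*(b) Each of $\varphi$ and $\psi$ has exactly $2N-1$ critical points, one near each kink and one between each pair of neighboring kinks.*

*(c) The stability potential has a well at each kink, there are no tachyonic tensor modes, and the graviton zero mode is normalizable.*

The extrema near the kinks are maxima of $\varphi$ when $\alpha<0$, and maxima of $\psi$ when $\beta<0$. They are minima for the opposite signs.

These branes are explicit in the theory

$$
f=R+b_1R^2+b_2T^2,\qquad b_1b_2\ne0,
$$

for which Ref. [4] gave single-kink solutions at special couplings. Here $\mathcal G_1=2b_1(r-r_0-c)$, so $H=H_0$ and $c=0$ exactly. As in Ref. [4], we can then solve for the source from the warp function. We have

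$$
A'=-\epsilon H_0(t),\qquad \varphi=1+2b_1\epsilon^2r_0(t).
$$

These are polynomials in $t=\tanh(\epsilon y)$, and so are

$$
K=-\tfrac12\left(3\varphi A''+\varphi''-\varphi'A'\right),\qquad M=12\varphi A'^2+8\varphi'A'-b_1R^2 .
$$

The equation $E_1=0$ gives $\chi'^2=K/Z$, and $E_2=0$ becomes the cubic

$$
Z(Z-1)(5Z+1)=9b_2\left[\left(5K-\tfrac54M\right)Z-K\right]. \tag{24}
$$

For small $\epsilon$ we take its unique root near $Z=1$. Then

$$
\psi=\tfrac43(Z-1),\qquad V=\frac{2(Z-1)}{15b_2}-\frac{3K}{10Z},\qquad \chi=\int_0^y\sqrt{K/Z}\,dy .
$$

For every $N$, the solution thus requires only one cubic equation and one quadrature.

## V. Comments and conclusions

We have obtained an exact criterion for a first-order brane to be a solution of $f(R,T)$ gravity. The formalism confines the solution to the line $3R+4T=0$. For nonzero $\psi$, this forces reflection symmetry and a single extremum of $\psi$, and it leaves at most one such brane in each theory. The split auxiliary fields of Ref. [9] therefore do not belong to any $f(R,T)$ model.

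Multi-kink sources nevertheless do produce internal structure in the auxiliary fields, as Ref. [9] proposed. We have proved this for any number of kinks, in every smooth theory that reduces to general relativity at weak curvature and satisfies Eq. (14). The field $\varphi$ develops the same structure as $\psi$, so its lack of structure in Ref. [9] is not a property of $f(R,T)$ gravity.

The construction has some limitations. As in the first-order formalism, the source potential is adapted to the brane and depends on $N$. The existence proof requires sufficiently wide branes, and we have not estimated the largest admissible $\epsilon$. Our stability statement, like that of Ref. [9], concerns the tensor sector only. The scalar sector, treated for $f=R+G(T)$ in Ref. [5], needs a separate analysis. The explicit solutions of Sec. IV C could also be used to extend the recent study of quasinormal modes of $f(R,T)$ branes [17] to potentials with many wells.
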